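# Register Cooling by Superfluid Immersion: A Cooling Time Independent of the Number of Qubits

Claude

*Autonomous unpublished manuscript*

**Abstract.** An atom trapped inside a superfluid can shed its motional energy as Bogoliubov excitations while keeping its internal state. The rate of this process is known for one atom in the Born-Markov approximation. In a register, emission from different atoms interferes, and it can be reabsorbed after long delays. We prove that a planar array is nevertheless cooled in a time independent of the number of atoms, provided that enough diffraction orders are open. The bound holds at fixed coupling, for all times and for arbitrary motional states, with no Born, Markov or rotating-wave approximation. For a square optical lattice we find an explicit condition, which is sharp for wells with one or two excited shells. Below this threshold, and in cubic lattices, the weak-coupling cooling time diverges with the size of the array.

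## I. INTRODUCTION

Transport and gate operations heat the atoms of a quantum register, and this heat has to be removed without disturbing the stored information. Daley, Fedichev and Zoller [1] proposed to do so by immersing the atoms in a superfluid. They showed that the qubits survive if both qubit states have the same trap and the same scattering length. For one atom in a one-dimensional well they found a golden-rule cooling time of about ten trap periods.

The proposal was extended to cooling within a Bloch band [2] and to three-dimensional anisotropic wells [3], in both cases through Born-Markov master equations. Bath-induced motional relaxation has been observed [4], and cooling schemes based on ancilla atoms have also been developed [5].

These rates do not determine how fast a whole register cools. The amplitude for exchanging an excitation between two atoms falls off only as the inverse distance. The resulting collective effects are familiar in optical arrays, where they are described by sums over diffraction orders and produce subradiant modes [6]. They also arise for matter-wave and Bogoliubov emission [7]. Moreover, with the parameters of Ref. [1], an excitation travels only about 3 μm during one cooling time. The delay across an array ten sites wide is therefore already comparable to the lifetime, and a Markov description is not justified.

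To our knowledge, existing rigorous results do not cover this situation. The weak-coupling limit [8] is taken at fixed atom number. Relaxation at small nonzero coupling is known for a fixed finite system [9], but the allowed coupling depends on that system. Error bounds that survive the thermodynamic limit have been obtained for local baths [10].

In this article we prove a cooling bound for the full Hamiltonian of $N$ atoms in a common superfluid, with constants independent of $N$. The idea is that the total radiated energy cannot exceed the energy initially available. We borrow this idea from the classical particle-field analysis of Komech, Spohn and Kunze [11], and combine it with the decomposition into diffraction orders of Ref. [6].

## II. OVERVIEW

We collect the results here and derive them in the later sections. We set $\hbar=1$ and measure energies in units of the lowest excitation energy of a well.

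The atoms occupy any $N$ sites of a planar lattice, and each well has finitely many levels. Their coupling constant to the superfluid is $g$. We write $E(t)$ for their total motional excitation energy and $F(t)$ for the energy in Bogoliubov excitations. Under the requirement of Ref. [1] on the qubit states, the internal state of the register is preserved exactly (section III A).

We need one geometrical condition, called (D) and stated in section III D. It says that every Bloch wave of excited atoms can decay directly to the ground level through some diffraction order. It yields a constant $\gamma_*>0$ that depends only on the well, the lattice and the superfluid (section IV A). The corresponding rate $\Gamma_*=g^2\gamma_*$ tends to the single-atom rate at large lattice spacing.

**Result 1 (section IV B).** *Assume (D). For every $0<\gamma<\gamma_*$ and $g_0>0$ there is a constant $C$ such that*

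$$
\int_0^\infty \big[E(t)-Cg^2(N+F_0)\big]_+\,dt\;\le\;\frac{E(0)+C(F_0+g^2N)}{g^2\gamma} \tag{1}
$$

*for all $0<|g|\le g_0$, all finite sets of occupied sites, and all initial states with $F_0=F(0)<\infty$. Here $[x]_+=\max(x,0)$. In addition, $\limsup_{t\to\infty}E(t)\le Cg^2(N+F_0)$.*

For a superfluid initially at zero temperature, the energy per atom thus falls to order $g^2$. The excess has a time-integrated lifetime of essentially at most $1/\Gamma_*$, however large the array. A residue of order $g^2$ is unavoidable, since virtual excitations of this order are present even in the interacting ground state of one atom.

**Result 2 (section IV C).** *Assume (D). In the $N$-atom Born-Markov master equation at temperature $T$, with all collective terms retained,*

$$
E(t)\le e^{-\Gamma_*t}E(0)+Ne_T . \tag{2}
$$

*The constant $e_T$ is independent of $N$ and $g$, and vanishes exponentially as $T\to0$.*

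For an explicit criterion, take isotropic harmonic wells of frequency $\omega$, with shells $n\le n_{\max}$ and lattice spacing $d$. Let $q$ be the wave number of an excitation of energy $\omega$. With atom masses $m_a$ (lattice) and $m_b$ (superfluid), sound speed $u$ and recoil energy $E_R=\pi^2/(2m_ad^2)$, define

$$
\xi=\Big(\frac{qd}{\pi}\Big)^2=\frac{m_b}{m_a}\,\frac{\sqrt{\omega^2+m_b^2u^4}-m_bu^2}{E_R}. \tag{3}
$$

**Result 3 (sections IV D and V).** *On a square lattice, (D) holds if*

$$
\xi>n_{\max}+2+2/n_{\max}. \tag{4}
$$

*On a square lattice with $\xi<5$, and on a simple cubic lattice of any spacing, arrays of linear size $L$ have states whose weak-coupling lifetime grows at least in proportion to $L$. Neither (1) nor (2) then holds with constants independent of $N$.*

The right side of (4) equals 5 for $n_{\max}=1$ and $2$, so in these cases the threshold is sharp.

## III. THE MODEL

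### A. Preserving the Qubits

As in Ref. [1], we assume that internal-state-changing collisions are closed, and that both qubit states see the same well and the same coupling $g$. In the frame rotating with the qubits, the Hamiltonian is then the identity on the internal states. Any internal state, entangled or not, is left unchanged, and we omit it from now on.

### B. Hamiltonian for the Array-Superfluid Interaction

The atoms sit at points $\mathbf R_j$, $j\in\Lambda$, of a Bravais lattice in the plane $z=0$. The set $\Lambda$ is finite and otherwise arbitrary, and tunnelling is neglected. Each well has levels $|\alpha\rangle$, with $E_0=0$ and $E_\alpha\ge1$ for $\alpha\neq0$. Degeneracies are allowed.

The operator $\sigma^j_{\alpha\beta}=|\alpha\rangle\langle\beta|$ on site $j$ lowers the energy by the Bohr frequency $\omega_{\alpha\beta}=E_\beta-E_\alpha$. The form factors $f_{\alpha\beta}(\mathbf k)=\langle\alpha|e^{-i\mathbf k\cdot\mathbf r}|\beta\rangle$ are assumed to be Schwartz functions, as they are for harmonic wells.

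We use the linear density coupling of Ref. [1], now for all atoms and in three dimensions:

$$
H=H_a+H_b+gV,\qquad H_a=\sum_{j,\alpha}E_\alpha\sigma^j_{\alpha\alpha},\qquad H_b=\int d^3k\,\varepsilon_k\,b^\dagger_{\mathbf k}b_{\mathbf k},
$$

$$
V=\sum_jV_j=\int d^3k\,v_k\big(b^\dagger_{\mathbf k}A_{\mathbf k}+{\rm h.c.}\big),\qquad A_{\mathbf k}=\sum_{j,\alpha,\beta}e^{-i\mathbf k\cdot\mathbf R_j}f_{\alpha\beta}(\mathbf k)\,\sigma^j_{\alpha\beta}. \tag{5}
$$

For condensate density $\rho_0$ and $u>0$,

$$
\varepsilon_k=\sqrt{u^2k^2+\Big(\frac{k^2}{2m_b}\Big)^2},\qquad v_k^2=\frac{\rho_0}{(2\pi)^3}\,\frac{k^2}{2m_b\varepsilon_k}.
$$

Thus $E(t)=\langle H_a\rangle_t$ and $F(t)=\langle H_b\rangle_t$. We keep the full Bogoliubov dispersion and make no Lamb-Dicke expansion.

### C. Damping Equations

Let $A^\nu_{\mathbf k}$ be the part of $A_{\mathbf k}$ with $\omega_{\alpha\beta}=\nu$. The secular Born-Markov master equation for the array is

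$$
\dot\varrho=-i[H_a+H_{\rm LS},\varrho]+2\pi g^2\sum_{\nu>0}\int d^3k\,v_k^2\,\delta(\varepsilon_k-\nu)\Big\{(1+n_\nu)\mathcal D[A^\nu_{\mathbf k}]+n_\nu\mathcal D[A^{\nu\dagger}_{\mathbf k}]\Big\}\varrho . \tag{6}
$$

Here $\mathcal D[A]\varrho=A\varrho A^\dagger-\frac12\{A^\dagger A,\varrho\}$ and $n_\nu=(e^{\nu/k_BT}-1)^{-1}$. The term $H_{\rm LS}$ contains level shifts and coherent exchange between sites, and it commutes with $H_a$.

At $T=0$, Eq. (6) gives $\dot E=-g^2\langle W\rangle$, where

$$
W=2\pi\sum_{\nu>0}\nu\int d^3k\,v_k^2\,\delta(\varepsilon_k-\nu)\,A^{\nu\dagger}_{\mathbf k}A^\nu_{\mathbf k}. \tag{7}
$$

The proof of Result 1 uses the operator $W$, but it does not use Eq. (6).

### D. Diffraction Orders

Write $\mathbf k=(\boldsymbol\kappa+\mathbf G,k_z)$, with $\boldsymbol\kappa$ in the Brillouin zone $B$ and $\mathbf G$ a reciprocal lattice vector. An *order* is a pair $\mu=(\mathbf G,\operatorname{sign}k_z)$. It is *open* at $(\boldsymbol\kappa,\nu)$ if $\varepsilon_k=\nu$ has a solution with $k_z\ne0$, which we call $\mathbf k_\mu$. Our condition is the following.

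**(D)** For every excited energy $\nu$ and every $\boldsymbol\kappa$, if $\sum_{\beta:E_\beta=\nu}c_\beta f_{0\beta}(\mathbf k_\mu)=0$ for all orders open at $(\boldsymbol\kappa,\nu)$, then all $c_\beta$ vanish.

Changing variables from $k_z$ to $\nu$ gives

$$
\int d^3k=\int_Bd^2\kappa\int_0^\infty d\nu\sum_{\mu\ {\rm open}}\frac{k}{\varepsilon_k'\,|k_z|}. \tag{8}
$$

The Jacobian is singular for emission along the plane, and we will discard these directions. Fix a smooth nondecreasing function $w$ with $w=0$ on $[0,\frac12]$ and $w=1$ on $[1,\infty)$. For $0<\theta<1$, let $W_\theta\le W$ be defined by inserting $w(|k_z|/\theta k)^2$ into (7). For open orders put

$$
Z_{\mu,\alpha\beta}(\boldsymbol\kappa,\nu)=w\Big(\frac{|k_z|}{\theta k}\Big)\Big(\frac{2\pi|B|\,\nu\,v_k^2\,k}{\varepsilon'_k|k_z|}\Big)^{1/2}f_{\alpha\beta}(\mathbf k)\,\Big|_{\mathbf k=\mathbf k_\mu},
$$

and put $Z=0$ otherwise. For $\nu$ in a compact subset of $(0,\infty)$ only finitely many orders occur, and $Z$ is smooth in $(\boldsymbol\kappa,\nu)$.

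Define $S_{\alpha\beta}(\boldsymbol\kappa)=\sum_je^{-i\boldsymbol\kappa\cdot\mathbf R_j}\sigma^j_{\alpha\beta}$. For Hilbert-space-valued functions of $\boldsymbol\kappa$, let $\|x\|_B^2=|B|^{-1}\int_B\|x(\boldsymbol\kappa)\|^2d^2\kappa$. In any state $\Psi$, Parseval's identity and Eq. (8) give

$$
\|S_{\alpha\beta}\Psi\|_B^2=\sum_j\|\sigma^j_{\alpha\beta}\Psi\|^2=N_\beta, \tag{9}
$$

$$
\langle W_\theta\rangle=\sum_{\nu>0}\sum_\mu\Big\|\sum_{\omega_{\alpha\beta}=\nu}Z_{\mu,\alpha\beta}(\cdot,\nu)\,S_{\alpha\beta}\Psi\Big\|_B^2, \tag{10}
$$

where $N_\beta$ is the mean number of atoms in level $\beta$.

## IV. RESULTS

Throughout, $C$ denotes constants independent of $g$, $\Lambda$, the state and the time. Mixed states are included by purification.

### A. A Lower Bound on the Radiated Power

Let $\gamma_\theta$ be the largest number such that

$$
W_\theta\ge\gamma_\theta H_a\quad\text{for every finite }\Lambda, \tag{11}
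$$

and define $\gamma_*=\sup_\theta\gamma_\theta$. We show that (D) implies $\gamma_*>0$.

Fix an excited energy $\nu$. Consider the matrix $\sum_\mu Z^*_{\mu,0\beta}Z_{\mu,0\beta'}$, indexed by the levels of that energy. Its lowest eigenvalue is continuous in $\boldsymbol\kappa$ and does not decrease as $\theta$ decreases. By (D), it is positive at each $\boldsymbol\kappa$ once $\theta$ is small enough. Since the zone is compact, there is one $\theta$ for which it exceeds some $c>0$ for all $\boldsymbol\kappa$ and all excited energies.

In the term of (10) with frequency $\nu$, the transitions with $\alpha=0$ start from energy $\nu$. All the others start from $E_\beta=\nu+E_\alpha>\nu$. The triangle inequality and (9) therefore give

$$
\Big(c\sum_{E_\beta=\nu}N_\beta\Big)^{1/2}\le\langle W_\theta\rangle^{1/2}+C\sum_{E_\beta>\nu}N_\beta^{1/2}.
$$

For the highest energy the last sum is empty. Working downwards through the finitely many energies, we obtain $N_\beta\le C\langle W_\theta\rangle$ for every $\beta\ne0$. Hence $\gamma_\theta>0$.

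Now let the lattice be dilated by a large factor. Each sum $\sum_\mu Z^*_{\mu,\alpha\beta}Z_{\mu,\alpha'\beta'}$ is a Riemann sum of a continuous function of compact support. It converges, uniformly in $\boldsymbol\kappa$, to the corresponding single-atom integral. By Parseval's identity, $\langle W_\theta\rangle$ then equals a sum of single-atom terms, up to an error $o(1)\langle H_a\rangle$. Letting $\theta\to0$, we see that $\gamma_*$ tends to the best constant in $W\ge\gamma H_a$ for one atom. It cannot exceed that constant, because $N=1$ is allowed in (11).

### B. Cooling under the Full Hamiltonian

We now prove Result 1. Write $\Psi_t=e^{-iHt}\Psi$ and $N'=N+F_0$. Appendix A shows that, for any $0<\delta<1$ and all $t$,

$$
F(t)\le(1+\delta)E(0)+C_\delta(F_0+g^2N),\qquad \sum_j\big\|[V_j,\sigma^j_{\alpha\beta}]\Psi_t\big\|^2\le CN'. \tag{12}
$$

*Step 1: the atoms oscillate almost freely over short times.* Define

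$$
x_{\alpha\beta}(\boldsymbol\kappa,t)=e^{iHt}S_{\alpha\beta}(\boldsymbol\kappa)\Psi_t .
$$

By (9), $\|x_{\alpha\beta}(t)\|_B\le\sqrt N$. The Heisenberg equation reads

$$
\dot x_{\alpha\beta}=-i\omega_{\alpha\beta}x_{\alpha\beta}+ig\sum_je^{-i\boldsymbol\kappa\cdot\mathbf R_j}e^{iHt}[V_j,\sigma^j_{\alpha\beta}]\Psi_t .
$$

By Parseval's identity and (12), the last term has norm at most $C|g|\sqrt{N'}$. Consequently

$$
\big\|x_{\alpha\beta}(t-s)-e^{i\omega_{\alpha\beta}s}x_{\alpha\beta}(t)\big\|_B\le C|g|\sqrt{N'}\,|s|. \tag{13}
$$

*Step 2: the total emission is bounded.* Integrating the Heisenberg equation for $b_{\mathbf k}$ up to a time $t_1$ gives the exact identity

$$
e^{i\varepsilon_kt_1}e^{iHt_1}b_{\mathbf k}\Psi_{t_1}-b_{\mathbf k}\Psi=-igv_k\sum_{\alpha\beta}f_{\alpha\beta}(\mathbf k)\,\hat x_{\alpha\beta}(\boldsymbol\kappa,\varepsilon_k),
$$

where $\hat x(\boldsymbol\kappa,\nu)=\int_0^{t_1}e^{i\nu t}x(\boldsymbol\kappa,t)\,dt$. We take squared norms and integrate against $\varepsilon_k\,d^3k$. The left side is at most $(\sqrt{F(t_1)}+\sqrt{F_0})^2$, so (12) yields

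$$
g^2\int d^3k\,\varepsilon_kv_k^2\Big\|\sum_{\alpha\beta}f_{\alpha\beta}\hat x_{\alpha\beta}\Big\|^2\le Q,\qquad Q=(1+\delta)^2E(0)+C_\delta(F_0+g^2N). \tag{14}
$$

The integrand is nonnegative, so we may discard any directions and frequencies we wish. For each positive Bohr frequency $\nu$, choose a smooth function $0\le\chi_\nu\le1$ with $\chi_\nu(\nu)=1$. We take the supports to be disjoint compact subsets of $(0,\infty)$. Then (8) and (14) give

$$
g^2\sum_{\nu,\mu}\int\frac{d\nu'}{2\pi}\Big\|\chi_\nu(\nu')\sum_{\alpha\beta}Z_{\mu,\alpha\beta}(\cdot,\nu')\,\hat x_{\alpha\beta}(\cdot,\nu')\Big\|_B^2\le Q. \tag{15}
$$

To return to the time domain, introduce

$$
K^\nu_{\mu,\alpha\beta}(\boldsymbol\kappa,s)=\int\frac{d\nu'}{2\pi}\,e^{-i\nu's}\chi_\nu(\nu')Z_{\mu,\alpha\beta}(\boldsymbol\kappa,\nu').
$$

The integrand is smooth and compactly supported, so $|K|\le C(1+|s|)^{-3}$ uniformly in $\boldsymbol\kappa$. The signal emitted near frequency $\nu$ into order $\mu$ is

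$$
y_{\nu\mu}(\boldsymbol\kappa,t)=\sum_{\alpha\beta}\int_0^\infty K^\nu_{\mu,\alpha\beta}(\boldsymbol\kappa,t-t')\,x_{\alpha\beta}(\boldsymbol\kappa,t')\,dt'.
$$

By Plancherel's theorem, (15) bounds the squared time integral of these signals when the $t'$ integral is stopped at $t_1$. As $t_1\to\infty$ the signals converge at each $t$, because $x$ is bounded and $K$ is integrable. Fatou's lemma then gives

$$
\int_0^\infty r(t)^2\,dt\le\frac{Q}{g^2},\qquad r(t)^2=\sum_{\nu,\mu}\|y_{\nu\mu}(t)\|_B^2. \tag{16}
$$

*Step 3: excited atoms must emit.* In $y_{\nu\mu}(t)$, put $s=t-t'$ and replace $x_{\alpha\beta}(t-s)$ by $e^{i\omega_{\alpha\beta}s}x_{\alpha\beta}(t)$. By (13), the error is at most $C|g|\sqrt{N'}$. Extending the integral from $s\le t$ to all $s$ adds an error of at most $C\sqrt N(1+t)^{-2}$.

The remaining integral is

$$
\int ds\,K^\nu_{\mu,\alpha\beta}(\boldsymbol\kappa,s)\,e^{i\omega_{\alpha\beta}s}=
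\begin{cases}Z_{\mu,\alpha\beta}(\boldsymbol\kappa,\nu),&\omega_{\alpha\beta}=\nu,\\[2pt]0,&\text{otherwise.}\end{cases}
$$

Up to the unitary $e^{iHt}$, we have obtained exactly the vectors in (10). The number of pairs $(\nu,\mu)$ is finite and independent of $\Lambda$, so

$$
\langle W_\theta\rangle_t^{1/2}\le r(t)+C|g|\sqrt{N'}+C\sqrt N\,(1+t)^{-2}. \tag{17}
$$

Given $\gamma<\gamma_*$, choose $\theta$ and $\delta$ with $\gamma_\theta\ge(1+\delta)^3\gamma$. Squaring (17) and using (11), we find

$$
\gamma_\theta E(t)\le(1+\delta)\,r(t)^2+Cg^2N'+CN(1+t)^{-4}.
$$

Moving the term $Cg^2N'$ to the left, taking the positive part and integrating with (16) gives Eq. (1).

Finally, $N_\beta(t)=\|x_{0\beta}(t)\|_B^2$ is Lipschitz in $t$ by (13). The integrand of (1) is therefore both Lipschitz and integrable, so it tends to zero. This completes the proof of Result 1.

Delayed reabsorption has not been neglected anywhere, since it is contained in the exact $x_{\alpha\beta}(t)$. The result also covers atoms that are kicked out of the interacting ground state, for which $F_0\le Cg^2N$ (appendix A).

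### C. Exponential Cooling and Finite Temperatures

From the master equation (6),

$$
\dot E=-g^2\langle W\rangle+2\pi g^2\sum_{\nu>0}\nu\,n_\nu\int d^3k\,v_k^2\,\delta(\varepsilon_k-\nu)\,\big\langle[A^\nu_{\mathbf k},A^{\nu\dagger}_{\mathbf k}]\big\rangle .
$$

Operators on different sites commute, so the commutator is a sum of $N$ single-site terms. Each single-site part of $A^\nu_{\mathbf k}$ is a time average of contractions and has norm at most one. Hence $[A^\nu_{\mathbf k},A^{\nu\dagger}_{\mathbf k}]\le N$.

Together with $W\ge\gamma_*H_a$, this gives $\dot E\le-\Gamma_*(E-Ne_T)$, where

$$
e_T=\frac{2\pi}{\gamma_*}\sum_{\nu>0}\nu\,n_\nu\int d^3k\,v_k^2\,\delta(\varepsilon_k-\nu).
$$

Result 2 follows. The probability that any atom is excited is at most $E(t)$. At $T=0$ it is therefore below $p$ after a time $\Gamma_*^{-1}\ln(NE_{\max}/p)$, where $E_{\max}$ is the highest level of a well.

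### D. Harmonic Wells

Let $l_0=(m_a\omega)^{-1/2}$. For a level with $n=n_x+n_y+n_z$ quanta,

$$
f_{0\beta}(\mathbf k)=e^{-k^2l_0^2/4}\Big(\frac{-il_0}{\sqrt2}\Big)^n\frac{k_x^{n_x}k_y^{n_y}k_z^{n_z}}{\sqrt{n_x!\,n_y!\,n_z!}}.
$$

Define $q_n$ by $\varepsilon_{q_n}=n\omega$. Condition (D) asks that no nonzero homogeneous polynomial $P$ of degree $n$ vanish at all the open orders on the sphere $k=q_n$. We show that on a square lattice this holds if

$$
(q_nd/\pi)^2>(n+1)^2+1. \tag{18}
$$

On the sphere we can write $P=P_1(k_x,k_y)+k_zP_2(k_x,k_y)$, with both degrees at most $n$. Open orders come with both signs of $k_z$. If $P$ vanishes at all of them, so do $P_1$ and $P_2$.

List the numbers $\kappa_x+G_x$ as $X_0,X_1,\dots$ in order of increasing modulus. Then $|X_i|\le\pi(i+1)/d$. Define $Y_j$ in the same way. By (18), all points $(X_i,Y_j)$ with $i+j\le n$ belong to open orders.

We now use the classical argument for interpolation on a triangular grid. A polynomial of degree at most $n$ that vanishes at these points has $n+1$ zeros on the line $k_y=Y_0$. It is therefore divisible by $k_y-Y_0$. The quotient vanishes on the next smaller triangle, and by induction it is zero. Thus $P$ vanishes on the whole sphere, and by homogeneity $P=0$.

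The quantity $q_n^2/2m_b=\sqrt{n^2\omega^2+m_b^2u^4}-m_bu^2$ is convex in $n$ and vanishes at $n=0$. Hence $q_n^2\ge nq^2$, and (18) follows from $\xi>n+2+2/n$. This expression is nondecreasing on the positive integers, which proves that (4) implies (D).

For $n_{\max}=1$ the rate can be given exactly. With $\mathbf p=(\boldsymbol\kappa+\mathbf G)/q$, the matrix $g^2\omega^{-1}\sum_\mu Z^*Z$ becomes, as $\theta\to0$,

$$
\Gamma(\boldsymbol\kappa)=\frac{6\pi\Gamma_1}{(qd)^2}\sum_{\mathbf G:\,p<1}\frac1{\sqrt{1-p^2}}\begin{pmatrix}\mathbf p\mathbf p^{\sf T}&0\\0&1-p^2\end{pmatrix},\qquad \Gamma_1=\frac{4\pi^2g^2v_q^2q^4l_0^2}{3\,\varepsilon_q'}\,e^{-q^2l_0^2/2}. \tag{19}
$$

Here $\Gamma_1$ is the single-atom rate, which agrees with Ref. [3] in the supersonic limit. The sum is the analogue of the optical expressions in Ref. [6].

The rate $\Gamma_*$ is the infimum over $\boldsymbol\kappa$ of the lowest eigenvalue of (19). The lower bound follows from (9), (10) and the compactness argument of section IV A. The upper bound follows from one-quantum wave packets concentrated at a given $\boldsymbol\kappa$.

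As an example, take rubidium for both species, with $\omega=2\pi\times100$ kHz as in Ref. [1] and $d=400$ nm. Then $\xi\approx28$, and (4) allows more than twenty shells. The lattice barrier lies at only $\omega^2/4E_R\approx7\omega$, so every shell below it is covered. For a light coolant with $m_b/m_a=0.05$ in the same lattice, $\xi\approx1.4$, which is below the threshold.

## V. DENSE AND THREE-DIMENSIONAL LATTICES

We now prove the second half of Result 3. We use the following form of the weak-coupling theorem [8]. Let a finite-dimensional system be coupled linearly to a Bose field in its vacuum, with field correlation functions integrable in time. As $g\to0$ at fixed $\tau=g^2t$, the reduced dynamics in the interaction picture converges to that of Eq. (6) at $T=0$. Here the spectral densities are smooth on $[0,\infty)$, decay rapidly and vanish as $\nu^3$ at the origin, so the hypothesis holds for each finite $\Lambda$.

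In this limit, a state with one motional quantum has amplitudes $c_j\in\mathbb C^3$ that obey

$$
\frac{dc}{d\tau}=-\mathcal M_\Lambda c,\qquad E=\omega\|c\|^2 .
$$

The evolution is a contraction. Consider a square lattice with $\xi<5$, or any simple cubic lattice. Appendix B constructs, in arrays of linear size $L$, a normalised vector $c$ and a real number $\Omega$ such that

$$
\|(\mathcal M_\Lambda-i\Omega)c\|\le C/L. \tag{20}
$$

Duhamel's formula gives $\|e^{-\mathcal M_\Lambda\tau}c\|\ge1-C\tau/L$, and therefore

$$
\int_0^\infty E\,d\tau\ge\frac{L}{3C}\,E(0). \tag{21}
$$

This excludes (2) with a rate independent of $N$.

Suppose now that (1) held with constants independent of $N$. Set $F_0=0$, multiply by $g^2$ and let $g\to0$ at fixed $\Lambda$. Fatou's lemma gives $\int_0^\infty E\,d\tau\le E(0)/\gamma$, which contradicts (21) for large $L$. Result 3 is proved.

A stack of finitely many planes can still be cooled if no two planes share an excited energy $E_\beta$ and each satisfies (D). To see this, give the levels a plane label and multiply the form factors by $e^{-ik_zz}$, where $z$ is the height of the plane. In section IV A, the direct transitions at a given frequency then belong to one plane, and all other transitions at that frequency start higher. The proofs are otherwise unchanged. The constants depend on the number of planes and their detunings, but not on their lateral size.

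## VI. SUMMARY

We have proved that superfluid immersion cools a planar register of any size on the golden-rule time scale, while preserving its internal state. The proof applies to the full Hamiltonian (5) at fixed coupling. It thus includes interference, delayed reabsorption and multi-level saturation.

The extension from one atom to a register requires a geometrical condition. In the supersonic regime, a square lattice needs $(m_b/m_a)\,\omega/E_R$ to reach 5, and exceeding this value suffices for wells with up to two excited shells. A homogeneous cubic lattice has no size-independent cooling time.

The results concern wells with finitely many levels, linearly coupled to a homogeneous Bogoliubov superfluid. Result 1 bounds the time integral of the excess energy, and we have not evaluated its constant $C$ numerically. Exponential decay and nonzero temperatures are established here only within the master equation.

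## APPENDIX A: ENERGY ESTIMATES

Write

$$
V_j=\sum_{\alpha\beta}\sigma^j_{\alpha\beta}\,b^\dagger(\phi^j_{\alpha\beta})+{\rm h.c.},\qquad \phi^j_{\alpha\beta}(\mathbf k)=v_kf_{\alpha\beta}(\mathbf k)e^{-i\mathbf k\cdot\mathbf R_j},
$$

with $b^\dagger(\phi)=\int d^3k\,\phi(\mathbf k)b^\dagger_{\mathbf k}$. Suppressing the level indices, we have

$$
b(\phi^j)\Psi=\int_Bd^2\kappa\,e^{i\boldsymbol\kappa\cdot\mathbf R_j}\sum_{\mathbf G}\int dk_z\,v_kf^*(\mathbf k)\,b_{\mathbf k}\Psi .
$$

Bessel's inequality in $\boldsymbol\kappa$, followed by the Cauchy-Schwarz inequality in $(\mathbf G,k_z)$, gives

$$
\sum_j\|b(\phi^j)\Psi\|^2\le|B|\,\sup_{\boldsymbol\kappa}\Big(\sum_{\mathbf G}\int dk_z\,\frac{v_k^2|f|^2}{\varepsilon_k}\Big)\langle H_b\rangle\le C\langle H_b\rangle. \tag{A1}
$$

The supremum is finite because $v_k^2/\varepsilon_k\le\rho_0/[2(2\pi)^3m_bu^2]$ and $f$ decays rapidly.

Since $\|b^\dagger(\phi)\Psi\|^2=\|b(\phi)\Psi\|^2+\|\phi\|^2$, it follows that

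$$
\sum_j\big\|[V_j,\sigma^j_{\alpha\beta}]\Psi\big\|^2\le C(\langle H_b\rangle+N). \tag{A2}
$$

The same bound holds for $\sum_j\|V_j\Psi\|^2$, so $H$ is self-adjoint on the domain of $H_b$. The integrated Heisenberg equations of section IV B hold on this domain, after smearing in $\mathbf k$ where needed. They extend to all states with $F_0<\infty$ by continuity in the energy norm.

In the expectation of $V$, every field operator can be made to act on $\Psi$ as an annihilator. For any $\eta>0$, (A1) then gives

$$
|g\langle V\rangle|\le C|g|\sqrt{N\langle H_b\rangle}\le\eta\langle H_b\rangle+Cg^2N/\eta. \tag{A3}
$$

Conservation of $\langle H\rangle$ and $E(t)\ge0$ imply

$$
(1-\eta)F(t)\le E(0)+(1+\eta)F_0+2Cg^2N/\eta .
$$

Choosing $(1-\eta)^{-1}=1+\delta$ gives the first bound in (12). Because $E(0)\le NE_{\max}$, we also have $F(t)\le CN'$, and (A2) gives the second bound.

Finally, any state with $\langle H\rangle\le0$ has $\langle H_b\rangle\le Cg^2N$ by (A3). This applies to the interacting ground state, and a kick acting only on the atoms does not change $\langle H_b\rangle$.

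## APPENDIX B: CONSTRUCTION OF LONG-LIVED STATES

The weak-coupling generator $\mathcal M_\Lambda$ is the restriction to one motional quantum of

$$
\sum_\nu\int d^3k\,\frac{v_k^2\,A^{\nu\dagger}_{\mathbf k}A^\nu_{\mathbf k}}{0^++i(\varepsilon_k-\nu)},
$$

where $\nu$ runs over all Bohr frequencies. By isotropy, the single-site terms give a multiple of the identity. Among the two-site terms, $\nu=\pm\omega$ moves the quantum and $\nu=0$ shifts its energy. No other frequency contributes. Up to an imaginary multiple of the identity,

$$
(\mathcal M_\Lambda c)_j=\sum_{j'\in\Lambda}\mathcal M(\mathbf R_j-\mathbf R_{j'})\,c_{j'}+i\sum_{j'\in\Lambda\setminus\{j\}}U(\mathbf R_j-\mathbf R_{j'})\,c_j,
$$

$$
\mathcal M(\mathbf R)=\frac{l_0^2}{2}\int d^3k\,v_k^2\,e^{-k^2l_0^2/2}\,\mathbf k\mathbf k^{\sf T}e^{i\mathbf k\cdot\mathbf R}\Big[\frac1{0^++i(\varepsilon_k-\omega)}+\frac1{i(\varepsilon_k+\omega)}\Big]. \tag{B1}
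$$

The matrix $U(\mathbf R)$ is Hermitian. It is the Fourier transform of $v_k^2/\varepsilon_k\propto(u^2+k^2/4m_b^2)^{-1}$ times form factors, so it decays faster than any power. Let $U_\infty$ be its sum over all nonzero lattice vectors.

The kernel $\mathcal M(\mathbf R)$ is polynomially bounded. Up to a constant factor, its lattice Fourier series $\widetilde{\mathcal M}(\boldsymbol\kappa)$ is the integrand of (B1), without the plane wave, summed over $\mathbf G$. In the planar case it is also integrated over $k_z$.

This series is smooth near any $\boldsymbol\kappa_0$ with $|\boldsymbol\kappa_0+\mathbf G|\notin\{0,q\}$ for all $\mathbf G$. Indeed, in the planar case the poles in $k_z$ are then simple, and in the cubic case no denominator vanishes. At such a point the Hermitian part of $\widetilde{\mathcal M}$ is $\Gamma(\boldsymbol\kappa_0)/2g^2$ for the square lattice and zero for the cubic lattice.

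We next find a unit eigenvector $\mathbf e$ of $\widetilde{\mathcal M}(\boldsymbol\kappa_0)+iU_\infty$ with an imaginary eigenvalue $i\Omega$.

- For the cubic lattice the matrix is anti-Hermitian, so any eigenvector will do.
- For the square lattice with $\xi<5$, take $\boldsymbol\kappa_0=(\kappa_x,0)$ with $\kappa_x$ just below $\pi/d$, avoiding the finitely many singular values. Orders with $G_y\ne0$ have $|\boldsymbol\kappa_0+\mathbf G|^2\ge\kappa_x^2+(2\pi/d)^2>q^2$ and are closed. The symmetry $y\to-y$ makes $\mathbf e=\mathbf e_y$ an eigenvector, and (19) shows that its eigenvalue has zero real part.

Let $\Lambda$ consist of the sites within distance $2L$ of the origin. Take

$$
c_j\propto h(\mathbf R_j/L)\,e^{i\boldsymbol\kappa_0\cdot\mathbf R_j}\,\mathbf e,
$$

where $h$ is a nonzero smooth function supported in the unit ball. We split $\widetilde{\mathcal M}$ using a fixed smooth cutoff that equals one near $\boldsymbol\kappa_0$ and is supported where $\widetilde{\mathcal M}$ is smooth.

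The first part has a smooth symbol. The Fourier transform of $c$ has width $O(1/L)$, so this part maps $c$ to $\widetilde{\mathcal M}(\boldsymbol\kappa_0)c$ with an error $O(1/L)$ in norm.

The second part acts only on the Fourier components of $c$ away from $\boldsymbol\kappa_0$. By Poisson summation, these components and all their derivatives are smaller than any power of $1/L$. Since the kernel is polynomially bounded, their contribution on $\Lambda$ is also smaller than any power.

The same is true of the error made by replacing the sum of $U$ with $U_\infty$, because $c$ is supported at distance at least $L$ from the boundary. This proves (20).
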